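\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The limits of scale-free structure in simple networks without growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rewiring with selection probability proportional to $k+\alpha$ produces a $1/k$ degree distribution in a network of fixed size. The known solution allows multiple edges. In this letter we solve the stationary state rigorously on simple graphs with $N$ nodes and $E$ edges, for every mean degree $\gamma$ and every bounded $\alpha$, which may tend to zero at any rate. The outcome is decided by one parameter, $\theta=\gamma^2/(N\alpha^3)$. The known distribution survives if and only if $\theta\to0$. For finite $\theta$ it acquires an explicit Gaussian factor. For $\theta\to\infty$ almost all edges fall into a nearly regular core, whose size, density and degree fluctuations we determine. Thus a scale-free range that carries a finite fraction of the edges cannot extend beyond degrees of order $E^{1/3}$.
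\end{abstract}

\maketitle

Broad degree distributions have been reported in many kinds of networks, and the usual explanation combines growth with preferential attachment \cite{BA}. Some systems, such as a school class or the trade among countries, keep their nodes and change only their links. For these, Xie, Zhou and Wang \cite{XZW} studied a process in which a random edge is deleted and a new one is placed between nodes chosen with a degree-dependent probability $G(k)$. They solved its master equation, and for $G(k)\propto k+\alpha$ they found a negative binomial distribution. When $\alpha$ is small this is a $1/k$ law extending to $k\sim\gamma/\alpha$, where $\gamma$ is the mean degree.

That master equation ignores whether the chosen nodes are already adjacent, so it describes multigraphs. For multigraphs, linear rewiring is now well understood \cite{DMS,EP,HP}, including the dense limit, in which the degrees are gamma distributed \cite{RS}. Two pupils, however, are either friends or not, and on simple graphs the master equation does not close in general \cite{HNA}. Rigorous work on the closely related edge-adding process compares simple graphs with multigraphs \cite{Pittel,JW,Chen}. The comparison assumes that $\gamma$ is bounded and that $\alpha$ stays away from zero, which excludes the scale-free regime. The work closest to ours is that of Dorogovtsev, Mendes, Povolotsky and Samukhin \cite{DMPS}. Using a truncated saddle-point expansion for sparse simple graphs with a fixed kernel, they predicted a Gaussian cutoff at the condensation point and, above it, a core of nodes of degree about $(N\ln N)^{1/3}$. For the kernel $k+\alpha$ there is no finite condensation point, and so that transition does not occur.

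In this letter we determine the stationary degrees of the linear model on simple graphs, for all bounded $\alpha$ and at all densities up to the complete graph. We find the exact range of validity of the solution in Ref.~\cite{XZW} and the distributions that replace it outside this range. All the results are proved.

The network is a simple graph $H$ with $N$ labelled nodes, $E<\binom N2$ edges and degrees $k_i$. In one step a uniformly chosen edge is deleted. A pair $ij$ of distinct nonadjacent nodes is then joined with probability proportional to $G(k_i)G(k_j)$, the degrees being read after the deletion. For any positive $G$, put $w(H)=\prod_iG(0)G(1)\cdots G(k_i-1)$. A move from $H$ to $H'$ through the intermediate graph $H_0$ has probability $w(H')/[E\sum_ew(H_0+e)]$. Detailed balance therefore holds, and since the chain is irreducible and aperiodic, it converges to the law proportional to $w$ \cite{DMS,DMPS}. From now on $G(k)=k+\alpha$, so that
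\begin{equation}\label{pi}
\Pr(H)\propto\prod_i(\alpha)_{k_i},\qquad (\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1).
\end{equation}
Define
\begin{equation}
M=2E,\qquad \gamma=\frac MN,\qquad n=N\alpha,\qquad \kappa=\frac\gamma\alpha=\frac Mn,\qquad \theta=\frac{\kappa^2}{n}=\frac{\gamma^2}{N\alpha^3}.
\end{equation}
Let $N_k$ be the number of nodes of degree $k$. The prediction of Ref.~\cite{XZW} for $N_k$ is
\begin{equation}\label{NB}
P_0(k)=\frac{N}{(1+\kappa)^{\alpha}}\,\frac{(\alpha)_k}{k!}\Big(\frac{\kappa}{1+\kappa}\Big)^k .
\end{equation}

We let $E\to\infty$ with $\alpha$ bounded. Otherwise $N$ and $\alpha$ may depend on $E$ in any way. After passing to a subsequence, $\alpha\to\alpha_0\ge0$ and $\theta\to\theta_0\in[0,\infty]$. Brackets denote expectations, $c$ and $C$ denote positive constants, and $o_P$, $O_P$ denote orders in probability. A Gamma$(\beta)$ variable has density $\xi^{\beta-1}e^{-\xi}/\Gamma(\beta)$. The results are the following.

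(A) \emph{Let $\theta_0<\infty$. There is exactly one $s>0$ for which the probability density
\begin{equation}\label{f}
f(y)\propto y^{\alpha_0}e^{-ay-by^2}\quad(y>0),\qquad a=1-\theta_0s^2,\qquad b=\theta_0s/2,
\end{equation}
has mean $s$. Put $z=\langle e^{(1-a)\xi-b\xi^2}\rangle$, where $\xi$ is {\rm Gamma}$(\alpha)$, and
\begin{equation}\label{P}
P(k)=z^{-1}P_0(k)\exp\big[(1-a)k/\kappa-bk^2/\kappa^2\big].
\end{equation}
Then, for any sequences of integers $1\le k_1<k_2=O(k_1)$,
\begin{equation}\label{win}
\sum_{k_1\le k<k_2}N_k=\sum_{k_1\le k<k_2}P(k)+o_P(n).
\end{equation}
If $\kappa\to\infty$, the distribution of $k_i/\kappa$ over the $M$ edge ends converges weakly, in probability, to $f$.}

(B) \emph{Let $\theta_0=\infty$ and $\chi(q)=-\ln(1-q)-q$. Let $m_0>\sqrt M$ be the unique root of
\begin{equation}\label{m0}
m_0\,\chi(M/m_0^2)=\ln(m_0/n),
\end{equation}
and put $m=\min(N,m_0)$, $K=M/m$ and $p=M/m^2$. Then $(1+o_P(1))m$ nodes have degree $(1+o(1))K$, and they carry all but $o_P(M)$ of the edge ends.}

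(C) \emph{Suppose, in case (B), that $p$ stays away from $1$. If $k$ and $k'$ are the degrees at two independent uniformly chosen edge ends, then $(k-k')/\sqrt{2m(1-p)}$ converges in distribution to a standard normal variable.}

The root in Eq.~(\ref{m0}) is unique because the left side decreases from $\infty$ to $0$, while the right side increases without bound.

We begin the derivation by removing the rising factorials. Let $\xi_1,\dots,\xi_N$ be independent Gamma$(\alpha)$ variables, $S=\sum_i\xi_i$ and $x_i=\xi_i/S$. Denote this law by the subscript $0$. The Dirichlet vector $x$ is independent of $S$, which is Gamma$(n)$, and $\langle\prod_ix_i^{k_i}\rangle_0=\prod_i(\alpha)_{k_i}/(n)_M$. So Eq.~(\ref{pi}) is the marginal of a joint law of $(x,H)$ with weight $\prod_{ij\in H}x_ix_j$. A similar representation is used in Ref.~\cite{DMPS}. Under the joint law, $x$ has density $B(x)/Z$ relative to the Dirichlet law, where
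\begin{equation}\label{B}
B(x)=2^EE!\sum_H\prod_{ij\in H}x_ix_j,\qquad Z=\langle B\rangle_0 .
\end{equation}
Here $B\le1$, since it is the probability that $E$ pairs with independent ends drawn from $x$ form a simple graph. Given $H$, the vector $x$ is Dirichlet with parameters $\alpha+k_i$. We keep $S$ as an independent Gamma$(n)$ variable and write $\xi=Sx$.

To estimate $B$ we compare with independent edges, as in Ref.~\cite{BH}. Two facts about a sum $X$ of independent Bernoulli variables are needed. If its mean is an integer, the mean is a most probable value \cite{Darroch}. Also, $\Pr(X=j)\le(\mathrm{Var}\,X)^{-1/2}$ for all $j$ \cite{BCV}. By the first fact and Chebyshev's inequality, $\Pr(X=E)\ge cE^{-1/2}$ when $\langle X\rangle=E$.

Put $v_{ij}=Mx_ix_j$ and $\rho=\sum_ix_i^2$, so that $\sum_{i<j}v_{ij}=E(1-\rho)$. Let $X_R$ count the edges when the pairs are joined independently with odds $e^Rv_{ij}$. Stirling's formula gives, for every real $R$,
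\begin{equation}\label{id}
\ln B=-E-RE+\sum_{i<j}\ln(1+e^Rv_{ij})+\ln\Pr(X_R=E)+O(\ln M).
\end{equation}
Dropping the probability, we get
\begin{equation}\label{up}
\ln B\le-RE-E\rho+\sum_{i<j}\big[\ln(1+e^Rv_{ij})-v_{ij}\big]+O(\ln M).
\end{equation}
For a lower bound, choose $R$ with $\langle X_R\rangle=E$. Apply the inequality $\ln(1+t)\ge q\ln(t/q)-(1-q)\ln(1-q)$ with $q=q_{ij}=v_{ij}/(1-\rho)$. These numbers sum to $E$. Provided that they are all less than $1$,
\begin{equation}\label{low}
\ln B\ge E\ln(1-\rho)-\sum_{i<j}\phi(q_{ij})-O(\ln M),\qquad \phi(q)=(1-q)\ln(1-q)+q .
\end{equation}
We shall also use the convex function $\psi(t)=t-\ln(1+t)\ge0$.

Consider first case (A). Since $n^3=M^2/\theta$, we have $n\to\infty$ and $\ln M=o(n)$. Also $\kappa=O(n^{1/2})$ and $M/n^2=O(n^{-1/2})$.

If $\theta_0=0$, then $s=1+\alpha_0$. If $\theta_0>0$, write $f\propto y^{\alpha_0}e^{-y-\theta_0s(y-s)^2/2}$. Its mean $\bar y$ is continuous in $s$ and tends to $1+\alpha_0$ as $s\to0$. Integration by parts shows that $\theta_0s(\bar y-s)+1$ equals $\langle\alpha_0/y\rangle_f$ if $\alpha_0>0$, and $f(0)$ if $\alpha_0=0$. Both tend to zero as $s\to\infty$. So $\bar y=s$ has a solution, which we fix. It is unique, because for $\theta_0>0$ we have $\kappa\to\infty$, and the argument below identifies $f$ with the limiting distribution for any solution.

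Let $Q$ be the law under which the $\xi_i$ are independent with density $\xi^{\alpha-1}e^{-a\xi-b\xi^2}/[z\Gamma(\alpha)]$. This density is at most $C\alpha e^{-\xi/2}/\xi$. Integration by parts gives $\alpha=a\langle\xi\rangle_Q+2b\langle\xi^2\rangle_Q$. Moreover $\langle\xi^2\rangle_Q/\langle\xi\rangle_Q\to s$ and $a+2bs=1$. Hence $\langle\xi\rangle_Q\sim\alpha$, and $\xi/\alpha$ times the density of $Q$ converges to $f$. With $Q$-probability tending to one,
\[
S\sim n,\qquad \sum_i\xi_i^2\sim ns,\qquad \max_i\xi_i\le\ln^2n .
\]
On this event $\max q_{ij}\to0$ and $E\rho=O(\kappa)=o(n)$. Since $\phi(q)\sim q^2/2$, Eq.~(\ref{low}) gives $\ln B\ge-n\theta_0s^2/4-o(n)$. From $Z=z^N\langle Be^{-(1-a)S+b\sum\xi_i^2}\rangle_Q$ we obtain
\begin{equation}\label{ZA}
\ln Z\ge N\ln z-\tfrac34\theta_0s^2n-o(n).
\end{equation}

For the matching upper bound we may assume $|S-n|\le n^{2/3}$, which has probability tending to one. Put $Y=\ln n$, $h_i=\xi_i\min(\xi_i,Y)$ and $\epsilon=M/S^2$. Then $v_{ij}=\epsilon\xi_i\xi_j$ and $\epsilon Y^2\to0$. The inequalities $\psi(rt)\ge r\psi(t)$ for $r\ge1$ and $\psi(t)\ge t^2(1-t)/2$, both for $t\ge0$, give
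\[
\psi(v_{ij})\ge\tfrac12\epsilon^2(1-\epsilon Y^2)h_ih_j .
\]
Also $E\rho=\frac12\epsilon\sum\xi_i^2\ge\frac14\epsilon^2\sum h_i^2$, which supplies the diagonal terms. For $\theta_0>0$, Eq.~(\ref{up}) with $R=0$ now yields
\begin{equation}
\ln B\le-\frac{\theta_0-o(1)}{4n}\Big(\sum_ih_i\Big)^2+o(n)\le-b\sum_ih_i+\frac{\theta_0s^2n}{4}+o(n).
\end{equation}
The second step is the inequality of the arithmetic and geometric means. For $\theta_0=0$ the final bound follows from $B\le1$.

Let $Q'$ and $z'$ be defined like $Q$ and $z$, with $h_i$ in place of $\xi_i^2$. By dominated convergence, $z'=z+o(\alpha)$, and the one-node laws of $Q'$ and $Q$ differ by $o(\alpha)$ in total variation. Since $(1-a)S=\theta_0s^2n+o(n)$, the last bound and Eq.~(\ref{ZA}) show that every event $\mathcal E$ determined by $\xi$ satisfies
\[
\Pr\big(\mathcal E,\ |S-n|\le n^{2/3}\big)\le e^{o(n)}Q'(\mathcal E).
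\]

Now let $F\ge0$ be either a smooth function with compact support in $(0,\infty)$, or $F(y)=ye^{-\mu y}$ with $\mu>0$. For any scale $k=k(E)\ge1$, the function $g(\xi)=F((1+\kappa)\xi/k)$ is bounded and $\langle g\rangle_Q=O(\alpha)$. By Bernstein's inequality, a deviation of $\sum_ig(\xi_i)$ from its mean by a fixed multiple of $n$ has $Q'$-probability at most $2e^{-cn}$. Therefore
\begin{equation}\label{lln}
\sum_ig(\xi_i)=N\langle g\rangle_Q+o_P(n).
\end{equation}

To pass to degrees, take an independent Gamma$(M+n)$ variable $T$ and put $\zeta_i=Tx_i$. Given $H$, the $\zeta_i$ are independent Gamma$(\alpha+k_i)$ variables. Also $\zeta_i=r(1+\kappa)\xi_i$ with a common factor $r=1+o_P(1)$. For $r$ near $1$ we have $|F(ry)-F(y)|\le C|r-1|ye^{-cy}$. So Eq.~(\ref{lln}) also holds with $\sum_iF(\zeta_i/k)$ on the left. Given $H$, the variance of this sum is at most $C$ times its mean. By Chebyshev's inequality the conditional mean is $O_P(n)$ and
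\begin{equation}\label{bar}
\sum_jN_j\bar F(j)=N\langle g\rangle_Q+o_P(n),
\end{equation}
where $\bar F(j)=\langle F(\zeta/k)\rangle$ for a Gamma$(\alpha+j)$ variable $\zeta$.

It suffices to prove Eq.~(\ref{win}) when $k_1$ is constant and when $k_1\to\infty$. We may also assume that $\kappa\to\infty$ or that $\kappa$ is bounded, in which case $a=1$ and $b=0$. For constant $k_1$, take $k=1$, $F(y)=ye^{-\mu y}$ and $t=1/(1+\mu)$. Then Eq.~(\ref{bar}) becomes
\[
\frac1n\sum_jN_j(\alpha+j)t^j=\frac1{z(1+\kappa)^\alpha}\Big(1-\frac{\kappa t}{1+\kappa}\Big)^{-\alpha-1}+o_P(1)
\]
for each $0<t<1$. The series has nonnegative coefficients, so the continuity theorem for generating functions applies. It gives $N_j=P(j)+o_P(n)$ for every fixed $j\ge1$.

If $k_1\to\infty$ and $\kappa$ is bounded, both sums in Eq.~(\ref{win}) are $O(M/k_1)=o(n)$. So let $k,\kappa\to\infty$, and let $F$ have compact support. With $W(y)=ye^{-y}$ we have
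\[
\bar W(j)=\frac{\alpha+j}{k}\Big(1+\frac1k\Big)^{-\alpha-j-1},\qquad \sup_j\frac{|\bar F(j)-F(j/k)|}{\bar W(j)}\to0 .
\]
To check the limit, use $F\le Cy^2$ for small $j/k$, use $F\le Cye^{-2y}$ for large $j/k$, and use the law of large numbers in between. Since $\sum_jN_j\bar W(j)=O_P(n)$, we may replace $\bar F(j)$ by $F(j/k)$ in Eq.~(\ref{bar}). Furthermore, uniformly for $j$ of order $k$,
\[
P(j)=\frac{n}{z\Gamma(1+\alpha)\,j}\Big[(j/\kappa)^\alpha e^{-aj/\kappa-bj^2/\kappa^2}+o(1)\Big].
\]
Thus $\sum_jP(j)F(j/k)$ is a Riemann sum for $N\langle g\rangle_Q$, with error $o(n)$. Taking $k=k_1$ and approximating an indicator from above and below proves Eq.~(\ref{win}). Taking $k=\kappa$ and a factor $y$ in $F$ proves the convergence to $f$. This completes (A).

We turn to case (B). Put
\[
\lambda=\ln(m/n),\qquad \Lambda=m\chi(p).
\]
Then $\Lambda\ge\lambda$, with equality if $m<N$. Since $\Lambda\ge mp^2/2=\theta e^{-3\lambda}/2\ge\theta e^{-3\Lambda}/2$, we have $\Lambda\to\infty$. It follows that $n=O(m)$, whether $m<N$ or $m=N$. Suppose for now that $p$ stays away from $1$. Then $K^2=m^2p^2$ is of order $m\Lambda$, and each of $m$, $K$, $\Lambda$ and $\ln M$ is $o(K^2)$.

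We first bound $Z$ from below. Fix a small $\eta>0$, and let $t_0=n/m$, which is bounded. For a Gamma$(\alpha)$ variable,
\[
\Pr\big(t_0\le\xi\le(1+\eta)t_0\big)\ge c_\eta\alpha t_0^\alpha,\qquad \Pr(\xi<t_0)\ge t_0^\alpha e^{-C\alpha},
\]
the second bound following from Jensen's inequality. Consider the event that $m_1=\lceil m\rceil$ of the $\xi_i$ lie in the first interval and all the others are below $t_0$. Since $n\lambda\le m$, its probability is at least
\[
\binom N{m_1}(c_\eta\alpha)^{m_1}t_0^ne^{-Cn}\ge e^{-m\lambda-o(K^2)} .
\]
On this event $\max x_i\le(1+\eta)/m$. Hence $E\rho=O(K)$ and $q_{ij}\le q:=(1+3\eta)p<1$. As $\phi(q)/q$ is increasing, $\sum\phi(q_{ij})\le E\phi(q)/q$. Use Eq.~(\ref{low}) and then let $\eta\to0$. This gives
\begin{equation}\label{ZB}
\ln Z\ge-m\lambda-\tfrac12m^2\phi(p)-o(K^2).
\end{equation}

Next we bound the cost of spreading $x$ over many nodes. Put $y_i=mx_i$, fix $\delta>0$ with $\delta\le(1-p)^2/8$, and define
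\[
V=\sum_i\min(1,y_i/\delta),\qquad \lambda_+=\max(\lambda,0),\qquad \lambda'=\lambda_+-\ln(1+\lambda_+).
\]
If $S\ge n$, then $y_i\le\xi_i/t_0$. For a Gamma$(\alpha)$ variable, $\langle\min(1,\xi/(\delta t_0))\rangle\le C\alpha(1+\lambda_+)$. Using the independence of $S$ and $x$, and $e^{\lambda't}\le1+te^{\lambda'}$ for $0\le t\le1$, we find
\[
\Pr(S\ge n)\,\langle e^{\lambda'V}\rangle_0\le\exp\big[Cn(1+\lambda_+)e^{\lambda'}\big]=e^{O(m)} .
\]
Since $\Pr(S\ge n)\ge c\min(1,n)\ge ce^{-\lambda_+}$, it follows that $\langle e^{\lambda'V}\rangle_0=e^{o(K^2)}$. Under the joint law, $e^{\lambda'V}/B$ has mean $\langle e^{\lambda'V}\rangle_0/Z$. By Markov's inequality and Eq.~(\ref{ZB}), with probability tending to one,
\[
-\ln B+\lambda'V\le m\lambda+\tfrac12m^2\phi(p)+o(K^2).
\]
If $m<N$, then $\lambda'\sim\lambda=\Lambda$, and this inequality forces $V=O(m)$. If $m=N$, then $V\le m$, $\lambda'\le\Lambda$ and $\lambda-\lambda'\le\ln(1+\Lambda)$. In both cases,
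\begin{equation}\label{typ}
-\ln B+\Lambda V\le m^2\big[\chi(p)+\tfrac12\phi(p)\big]+o(K^2).
\end{equation}

We now show that Eq.~(\ref{typ}) makes $x$ nearly flat. Let $\mathcal A=\{i:y_i\ge\delta\}$, $|\mathcal A|=um$ and $\sigma=\sum_{i\notin\mathcal A}x_i$. Then $\Lambda V=m^2\chi(p)(u+\sigma/\delta)$. Put $R_*=-\ln(1-p)$ and $\omega(R)=R-1+e^{-R}$, and take $0\le R\le2R_*$. In Eq.~(\ref{up}), for pairs inside $\mathcal A$, use the identity
\[
\ln(1+e^Rv)-v=\omega(R)-\psi(v-1+e^{-R}).
\]
For all other pairs use $\ln(1+e^Rv)-v\le(e^R-1)v$. These other pairs contribute at most $(e^R-1)M\sigma$. By the choice of $\delta$ and $\chi(p)\ge p^2/2$, this is at most $m^2\chi(p)\sigma/(2\delta)$. Hence
\begin{equation}\label{key}
-\ln B+\Lambda V\ge m^2\Phi(u)+\frac{m^2\chi(p)\sigma}{2\delta}+D-O(\ln M),
\end{equation}
where
\[
\Phi(u)=\chi(p)u+\tfrac12\max_{0\le R\le2R_*}\big[Rp-u^2\omega(R)\big],\qquad D=\sum_{\{i,j\}\subset\mathcal A}\psi(py_iy_j-1+e^{-R}),
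\]
and $R$ is taken to be the maximizer.

Let $u_*=(2-p)^{-1/2}$, which stays below $1$ by a fixed amount. For $u\ge u_*$ the maximizer satisfies $1-e^{-R}=p/u^2$. In this range
\[
\Phi(u)=\chi(p)u+\tfrac12u^2\phi(p/u^2),\qquad \Phi'(u)=\chi(p)-u\chi(p/u^2).
\]
The series $\chi(q)=\sum_{j\ge2}q^j/j$ shows that $\Phi'(u)-\chi(p)(1-u^{-3})$ has the sign of $u-1$. So
\[
\Phi(u)-\Phi(1)\ge\chi(p)\Big(u+\frac1{2u^2}-\frac32\Big)\qquad(u\ge u_*).
\]
For $u\le u_*$ the maximizer is $2R_*$, so $\Phi$ is concave there. Also $\Phi(0)-\Phi(1)=\phi(p)/2\ge p^2/4$. Hence $\Phi(u)-\Phi(1)\ge cp^2$ on $[0,u_*]$. The right side of Eq.~(\ref{typ}) is $m^2\Phi(1)+o(K^2)$, and comparison with Eq.~(\ref{key}) gives
\begin{equation}\label{flat}
u\to1,\qquad \sigma\to0,\qquad D=\sum_{\{i,j\}\subset\mathcal A}\psi\big(p(y_iy_j-u^{-2})\big)=o(m^2p^2).
\end{equation}
Since $\psi(t)\ge c\min(1,t^2)$, all but $o(m^2)$ pairs in $\mathcal A$ have $y_iy_j=1+o(1)$. If a fixed fraction of $\mathcal A$ had $y_i>1+\eta$, or had $y_i<1-\eta$, the pairs among those nodes would violate this. So there is a set $\mathcal C$ of $(1+o(1))m$ nodes on which $y_i\to1$ uniformly, and $\sum_{l\notin\mathcal C}y_l=o(m)$.

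We shall also need
\begin{equation}\label{tail}
\sum_{l\notin\mathcal C}\min(1,py_l)^2=o(mp^2).
\end{equation}
The terms with $y_l\le2$ contribute at most $2p^2\sum_{l\notin\mathcal C}y_l$. A node with $y_l>2$ adds at least $c\min(1,py_l)^2$ to $D$ for each partner in $\mathcal C$, so Eq.~(\ref{flat}) controls the remaining terms.

Fix such an $x$. The graph $H$ then consists of independent edges with odds $\tau y_iy_j$, conditioned on having $E$ edges, and we may choose $\tau$ so that the unconditioned mean is $E$. For bounded $\tau$ that mean is $\frac12\tau m^2[(1+\tau)^{-1}+o(1)]$. It increases with $\tau$, so $\tau\sim p/(1-p)$. Before conditioning, each node of $\mathcal C$ therefore has mean degree $(1+o(1))K$. By Eq.~(\ref{tail}), two nodes $i,j\in\mathcal C$ have on average $(1+o(1))Kp$ common neighbours. Both means diverge, since $Kp=mp^2$ is of order $\Lambda$. Both counts are sums of independent Bernoulli variables, so they concentrate.

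The number of edges that avoid $i$ and $j$ has variance at least $cE$. By the two facts quoted above, conditioning on $E$ edges multiplies the probability of any event concerning the edges at $i$ and $j$ by at most $C$. The concentration thus survives the conditioning, uniformly in $i,j\in\mathcal C$. Since $mK=M$, this proves (B) when $p$ stays away from $1$.

It remains to treat $p\to1$. If $m=N$, the graph is almost complete and (B) is immediate. Otherwise $m\sim\sqrt M$ and $\ln(1/n)=m\chi(p)-\ln m\gg\sqrt M$. We use $(\alpha)_k\le\alpha(1+\alpha)_k$ for $k\ge1$, and apply $B\le1$ to $j$ nodes with parameter $1+\alpha$. This shows that the graphs with exactly $j\le M$ nonisolated nodes have total weight at most
\[
\binom Nj\alpha^j\frac{(j+j\alpha)_M}{2^EE!}\le n^jM^Ee^{O(M)}
\]
in Eq.~(\ref{pi}). Let $j_0\sim\sqrt M$ be the least integer with $\binom{j_0}2\ge E$, and place one graph with $E$ edges on each set of $j_0$ nodes. None of these $j_0$ nodes is isolated. By $(\alpha)_k\ge\alpha(k-1)!$, Stirling's formula and convexity, these graphs have total weight at least $n^{j_0}M^Ee^{-O(M)}$. So $j\ge(1+\eta)j_0$ has probability at most $n^{\eta j_0}e^{O(M)}\to0$. The graph is therefore almost complete on $(1+o_P(1))\sqrt M$ nodes, which finishes (B).

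Statement (C) follows from an exact identity. It is obtained by redistributing the neighbours of two nodes, a move like that of the Curveball algorithm \cite{Curveball} but without fixing the degrees. For $i\ne j$, let $\nu$ be the number of common neighbours, increased by one if $ij$ is an edge. Then $r=k_i+k_j-2\nu$ other nodes are adjacent to exactly one of $i$ and $j$. Condition on everything except which of the two each of these $r$ nodes is attached to. By Eq.~(\ref{pi}), the number $\ell$ attached to $i$ has the law
\begin{equation}\label{bb}
\Pr(\ell)\propto\binom r\ell(\alpha+\nu)_\ell(\alpha+\nu)_{r-\ell}.
\end{equation}
Thus common neighbours act exactly like an increase of $\alpha$. Equivalently, $\ell$ is binomial with $r$ trials and a success probability $U$ drawn from Beta$(\alpha+\nu,\alpha+\nu)$.

Let $\mathcal G_{ij}$ be the event that $(k_i+k_j)/(2K)$ and $\nu/(Kp)$ are both within $\eta_E$ of $1$, where $\eta_E\to0$ slowly enough. This event is determined by the conditioning. On it, $\nu$ and $r\sim2K(1-p)$ diverge. By the normal limits of the beta and binomial laws,
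\[
k_i-k_j=r(2U-1)+2(\ell-rU)
\]
is asymptotically normal, with mean zero and variance
\[
\frac{r^2}{2\nu}+r\sim2m(1-p).
\]
As $\sqrt m=o(K)$, the ratio $k_ik_j/K^2$ is bounded and tends to $1$ in conditional probability. The concentration proved above shows that $M^{-2}\sum_{i\ne j}k_ik_j\mathbf 1_{\mathcal G_{ij}}\to1$ in probability, and this quantity is at most $1$. Averaging the conditional limit over pairs, with the weights $k_ik_j/M^2$, proves (C).

Let us now read off some consequences. Equation~(\ref{NB}) is asymptotically correct precisely when $\theta\to0$. For $0<\theta_0<\infty$ the density $f$ is not a gamma density, and for $\theta_0=\infty$ the degree at an edge end concentrates. If $\alpha\to0$ with $\theta$ bounded, then $P(k)\sim(n/k)(k/\kappa)^\alpha$ for $1\le k\ll\kappa$, so the scale-free law holds on all these scales. Its cutoff is
\begin{equation}
\kappa=(\theta M)^{1/3}=O(E^{1/3}),
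\end{equation}
whereas on multigraphs it can be of order $E$ \cite{EP}. The shape of the cutoff changes with $\theta_0$. For $\alpha_0=0$, Eq.~(\ref{f}) gives $f(y)=e^{-y}$ at $\theta_0=0$ and $f(y)=e^{-\pi y^2/4}$ at $\theta_0=\pi^2/4$. The parameters $N=1000$, $\gamma=5$, $\alpha=0.01$ used in Ref.~\cite{XZW} have $\theta=2.5\times10^4$, so the agreement with Eq.~(\ref{NB}) reported there should not be expected on simple graphs.

If $\theta\to\infty$ and $\ln\theta=o(\sqrt M)$, then Eq.~(\ref{m0}) forces $M/m_0^2\to0$ and reduces to $2(m_0/n)^3\ln(m_0/n)\sim\theta$. Hence
\begin{equation}\label{K}
K\sim\max\Big\{\gamma,\ \big(\tfrac23M\ln\theta\big)^{1/3}\Big\}.
\end{equation}
For fixed $\gamma$ and $\alpha=N^{-\beta}$, the power law thus dominates when $0<\beta\le1/3$. When $\beta>1/3$, almost all edges lie in a core of degree $[\frac23(3\beta-1)\gamma N\ln N]^{1/3}$. This is the scale that Ref.~\cite{DMPS} predicted for condensation under a fixed kernel. When $\ln\theta$ is of order $\sqrt M$ the core is dense, and for still smaller $\alpha$ it is almost a clique. For fixed $\alpha$, the negative binomial law holds only while $\gamma\ll\sqrt N$. Beyond that point $m=N$, and if $\gamma/N$ stays away from $1$, the variance parameter in (C) is $m(1-p)=N-\gamma$, whatever the value of $\alpha$. The gamma-distributed degrees of the dense multigraph \cite{RS} therefore have no counterpart on simple graphs.

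In conclusion, we have classified the stationary degree distributions of linear preferential rewiring on simple graphs by the single parameter $\gamma^2/(N\alpha^3)$. Rewiring alone does produce a scale-free network without multiple edges, but only in the window $(\gamma^2/N)^{1/3}\lesssim\alpha\ll1$. Stronger preference does not lengthen the power law. It moves almost all edges into a nearly regular core.

Finally, we note that these results concern the stationary state and the linear kernel. They give no bound on the time needed to reach that state. The exchange of neighbours behind Eq.~(\ref{bb}) can be applied to any $G$, and it may help in treating nonlinear kernels at high density.

\end{document}
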